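\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ind{\mathbb{I}}
\def\sC{{\sf C}}
\def\hsC{\widehat{\sf C}}
\def\cF{\mathcal{F}}
\def\bs{\setminus}

\title{Finding Hidden Cliques of Size $\sqrt{N/e}$ by Leaving Blocks Out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plant a clique in a random graph with $N$ vertices and edge density $1/2$.
Deshpande and Montanari proved that the clique can be recovered in time
$O(N^2\log N)$ as soon as it has $(1+\eps)\sqrt{N/e}$ vertices, and they
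extended this result to subgaussian edge weights.

We give a short and elementary proof of both statements. We split the vertices
into about $\log\log N$ blocks and run a nonlinear power iteration indexed by
sets of blocks. Each step then multiplies a vector by entries that are exactly
independent of it, while the decisive steps still use almost all the vertices.
The analysis needs two exponential moments and Chebyshev's inequality. The
iteration reaches exact recovery by itself, and it requires no knowledge of
the size of the clique.
\end{abstract}

\section{Introduction}

A basic task in the study of network data is to locate a small group of
objects whose mutual interactions are unusually strong. Iterative algorithms
do this well, but they are hard to analyze because they consult the same data
many times. This paper shows that, for the hidden clique problem, the
resulting dependence can be removed from the algorithm with no loss in the
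threshold or in the running time.

Let $Q_0$ and $Q_1$ be probability distributions on $\mathbb{R}$, and let
$\sC\subseteq[N]$ be an unknown set of size $K$. We observe a symmetric matrix
$W$ with zero diagonal and independent entries $(W_{ij})_{i<j}$. The entry
$W_{ij}$ has law $Q_1$ when $i,j\in\sC$, and law $Q_0$ otherwise. The
\emph{hidden set problem} asks for $\sC$ given $W$. When $Q_1=\delta_{+1}$ and
$Q_0$ is uniform on $\{+1,-1\}$, the matrix $W$ is the signed adjacency matrix
of a random graph with a clique planted on $\sC$. This is the \emph{hidden
clique problem} of Jerrum \cite{Jer92} and Ku\v{c}era \cite{Kuc95}.

Alon, Krivelevich and Sudakov \cite{AKS98} recovered cliques of size
$c\sqrt N$ by a spectral method. Dekel, Gurel-Gurevich and Peres \cite{DGP14}
reached $1.261\sqrt N$ in time $O(N^2)$. They keep the rounds of their
algorithm independent by discarding vertices after use, which has a price in
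the constant. Deshpande and Montanari \cite{DM15} used the whole matrix in
every round, and obtained the following result.

\begin{theorem}\label{thm:clique}
Fix $\eps>0$. There is an algorithm with running time $O(N^2\log N)$ that
recovers the hidden clique with high probability whenever
$K\ge(1+\eps)\sqrt{N/e}$.
\end{theorem}

Their proof has three parts. The first expands a message passing iteration as
a sum over labeled trees, and shows by the moment method that it behaves as if
the matrix were resampled at each step. The second approximates the optimal
nonlinearity by polynomials, as the expansion requires. The third turns the
resulting rough estimate into the exact clique, through an eigenvector
computation on a data-dependent submatrix and a vote.

We prove Theorem \ref{thm:clique} without any of these parts. The argument
rests on three observations.
\begin{enumerate}
\item Split the vertices into $q$ blocks, and score the vertices of a block
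using weights computed recursively without that block. The weights are then
independent of the entries that they multiply. A recursion of depth $t$ loses
only a fraction $t/q$ of the vertices, and there are at most $2^q$
subproblems in all.
\item The single nonlinearity $e^x$ attains the threshold. Its analysis
involves only moment generating functions, and the constant $1/\sqrt e$ comes
from the inequality $e^{x-1}\ge x$.
\item Above the threshold the signal eventually grows as a tower of
exponentials. A few more steps of the same iteration therefore classify every
vertex correctly.
\end{enumerate}

Section \ref{sec:alg} describes the algorithm and states Theorem
\ref{thm:main}, which covers subgaussian $Q_0$ and $Q_1$. It has the
hypotheses, the recovery guarantee and the running time of
\cite[Theorem 3]{DM15}. The algorithm that achieves them is different, and we
do not reanalyze the iteration of \cite{DM15} or consider the separate results
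of that paper on sparse graphs. Section \ref{sec:proofs} contains the whole
proof. Appendix \ref{app:det}, which is not needed for either theorem, removes
the algorithm's use of randomness.

\subsection{Further related work}

Hajek, Wu and Xu \cite{HWX18a} extended the result of \cite{DM15} to larger
hidden sets in Gaussian noise. They optimize the polynomials, and they keep
the moment method and the spectral step. For their final vote they withhold
one block of vertices at a time. Our algorithm applies this device recursively,
at every step. The tower growth of the signal also underlies their $\log^*$
bound on the number of rounds of belief propagation in sparse graphs
\cite{HWX18b}.

Kunisky and Mao \cite{KM26} recently gave another proof of the threshold
$\sqrt{N/e}$ for cliques, with running time $N^{2+o(1)}$, as the first case of
a hierarchy of algorithms that find smaller cliques in more time. They analyze
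the moments of signed counts of trees, estimate these counts by color coding,
and use a holdout set for exact recovery. In their approach $e$ arises from
Cayley's formula. Tree polynomials were used earlier by Sohn and Wein
\cite{SW25} for the planted submatrix problem. Our proof involves no subgraph
counts.

The closest antecedent of our recursion is the \emph{cavity iteration} of Chen
and Tang \cite{CT21} for the Sherrington--Kirkpatrick model. It obtains exact
independence by deleting every vertex already visited, so its messages are
indexed by sets of vertices, whose number grows as a power of $N$ with each
step. Dynamic programming over sets of blocks in place of sets of vertices is
the color coding idea of Alon, Yuster and Zwick \cite{AYZ95}, applied to
planted problems by Hopkins and Steurer \cite{HS17}. We have not seen these two
ideas combined before. Exponential nonlinearities, and the signal-to-noise
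recursion that motivates them, are taken from \cite{DM15}.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, $\ind(\cdot)$ for an indicator, and $S\bs a$ for
$S\bs\{a\}$. Logarithms are natural unless a base is shown, and $\log^*N$ is
the number of applications of $\log_2$ that bring $N$ down to at most $1$.
Throughout, $\eps$, $Q_0$ and $Q_1$ are fixed and $N$ is large. Every $o(1)$
term is deterministic, and is uniform in $K$, in $\sC$, and in the vertices and
blocks involved. \emph{With high probability} means with probability $1-o(1)$.

\section{Algorithm and analysis}\label{sec:alg}

\subsection{Definitions}

A random variable $X$ is \emph{subgaussian with scale $\rho$} if
$\E e^{y(X-\E X)}\le e^{\rho y^2/2}$ for all real $y$. Markov's inequality then
gives $\P(|X-\E X|\ge t)\le 2e^{-t^2/(2\rho)}$. We work under the following
assumptions.
\begin{enumerate}
\item[I.] $Q_0$ has mean $0$ and variance $1$, and $Q_1$ has mean $\lambda>0$.
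\item[II.] $Q_0$ and $Q_1$ are subgaussian with scale $\rho$.
\item[III.] The ratio $\kappa=K/\sqrt N$, which may depend on $N$, satisfies
$\lambda\kappa\ge(1+\eps)/\sqrt e$.
\end{enumerate}
The hidden clique problem is the case $\lambda=\rho=1$ described in the
introduction. Set
\[
q=\lfloor\log_2\log N\rfloor,\qquad M=\log^2N,\qquad
f(x)=\max\big\{M^{-2},\,\min\{e^x,M^2\}\big\}.
\]
Thus $f$ is the exponential function, clipped to the interval $[M^{-2},M^2]$.

Let $V_1,\dots,V_q$ be a partition of $[N]$ into \emph{blocks}. For
$S\subseteq[q]$, put $V_S=\bigcup_{a\in S}V_a$. We call the partition
\emph{balanced} if
\begin{equation}\label{eq:balanced}
\Big||V_a|-\frac Nq\Big|\le N^{3/4}\quad\text{and}\quad
\Big||V_a\cap\sC|-\frac Kq\Big|\le K^{3/4}\qquad\text{for all }a\in[q].
\end{equation}
In the three lemmas below, $\sC$ and a balanced partition are fixed, and
probabilities refer to $W$.

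\subsection{Message passing and state evolution}

Each set $S$ of blocks sends a message $\theta_i^S$ to each vertex $i$ outside
$V_S$. A large message is evidence that $i\in\sC$.

\begin{definition}\label{def:mp}
Let $\theta_i^\emptyset=0$ for all $i$. For $\emptyset\ne S\subsetneq[q]$,
define vectors $v^S,u^S\in\mathbb{R}^{V_S}$ and messages $\theta_i^S$ by
induction on $|S|$:
\begin{align}
v_j^S&=f\big(\theta_j^{S\bs a}\big) &&\text{for } a\in S,\ j\in V_a,
\label{eq:v}\\
\theta_i^S&=\sum_{j\in V_S}W_{ij}\,u_j^S,\qquad u^S=\frac{v^S}{\|v^S\|_2},
&&\text{for } i\notin V_S. \label{eq:theta}
\end{align}
\end{definition}

We measure progress by the nonnegative quantities
\[
\mu_S=\lambda\sum_{j\in V_S\cap\sC}u_j^S,\qquad m_s=\min_{|S|=s}\mu_S .
\]
The first lemma says that $\theta_i^S$ is independent noise, shifted by
$\mu_S$ when $i\in\sC$. Let $\cF_S$ be the $\sigma$-algebra generated by the
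entries $W_{jk}$ with $j,k\in V_S$.

\begin{lemma}\label{lem:indep}
Let $\emptyset\ne S\subsetneq[q]$. The vector $u^S$ is $\cF_S$-measurable. For
$i\notin V_S$,
\begin{equation}\label{eq:decomp}
\theta_i^S=\mu_S\,\ind(i\in\sC)+X_i^S,\qquad
X_i^S=\sum_{j\in V_S}(W_{ij}-\E W_{ij})\,u_j^S .
\end{equation}
Conditionally on $\cF_S$, the variables $(X_i^S)_{i\notin V_S}$ are
independent, centered, and subgaussian with scale $\rho$.
\end{lemma}

To see what to expect next, pretend that the noise is a standard Gaussian $Z$
and ignore the clipping. If the current shift is $\mu$, the next weights have
mean $\E e^{\mu+Z}=e^{\mu+1/2}$ on $\sC$, and mean square $\E e^{2Z}=e^2$
elsewhere. A set of $s$ blocks contains about $sK/q$ hidden vertices among
$sN/q$ vertices. The next shift should therefore be
$\lambda\kappa\sqrt{s/q}\,e^{\mu-1/2}$. The second lemma proves the half of
this \emph{state evolution} that we need.

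\begin{lemma}\label{lem:se}
Suppose $K\le N^{2/3}$. With high probability, for all $2\le s\le q-1$,
\begin{equation}\label{eq:se}
m_s\ \ge\ (1-o(1))\,\lambda\kappa\,\sqrt{\frac{s}{e\,q}}\;
\min\{e^{m_{s-1}},M\}.
\end{equation}
\end{lemma}

\subsection{Analysis of state evolution}

For $s$ close to $q$, and below the cap $M$, the map in \eqref{eq:se} is
essentially at least $\mu\mapsto(1+\eps)e^{\mu-1}$. It has no fixed point,
because $e^{\mu-1}\ge\mu$, and its iterates diverge very quickly.

\begin{lemma}\label{lem:growth}
For $N$ large enough, the inequalities \eqref{eq:se} imply $m_{q-1}\ge M/e$.
\end{lemma}

\subsection{The whole algorithm and general result}

A shift of order $M=\log^2N$ is far larger than the maximum of $N$ subgaussian
variables. So it only remains to threshold the last messages.

\begin{algorithm}[ht]
\caption{Message passing with blocks left out}\label{alg:main}
\begin{algorithmic}[1]
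\State Draw independent uniform labels $a(i)\in[q]$ for $i\in[N]$, and let
$V_a=\{i:a(i)=a\}$. If some block is empty, stop.
\State Compute the messages of Definition \ref{def:mp} for all
$S\subsetneq[q]$, in order of increasing $|S|$.
\State Return $\hsC=\big\{i\in[N]:\ \theta_i^{[q]\bs a(i)}\ge\log N\big\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $Q_0$ and $Q_1$ be subgaussian distributions with means $0$ and
$\lambda>0$, let $Q_0$ have variance $1$, and fix $\eps>0$. Algorithm
\ref{alg:main} runs in time $O(N^2\log N)$. It returns $\hsC=\sC$ with
probability $1-o(1)$, uniformly over all sets $\sC\subseteq[N]$ with
$\lambda|\sC|\ge(1+\eps)\sqrt{N/e}$.
\end{theorem}

Theorem \ref{thm:clique} is a special case. By uniformity, the result also
holds when $\sC$ is drawn at random. The only input of the algorithm is $W$:
it is not told $K$, $\lambda$, $\rho$ or $\eps$.

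\begin{remark}
The proof uses only that $2^q\le\log N$ and $q/\log^*N\to\infty$, and the
running time is $O(2^qN^2)$. The choice $q=(\log^*N)^2$ therefore replaces the
factor $\log N$ by one smaller than any fixed iterate of the logarithm. These
are asymptotic statements, and for small $\eps$ they require very large $N$.
\end{remark}

\begin{remark}
We count arithmetic operations, as in \cite{DM15}. The exponential need not be
one of them. The function $f$ is evaluated only $O(N\log N)$ times, and the
proof is unchanged if $f$ is replaced by a fixed approximation with uniform
relative error $o(1)$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofs}

We first deduce the theorem from the three lemmas, and then prove them in
turn. Each of the at most $2^q\le\log N$ sets $S$ costs one matrix-vector
product, which gives the running time.

The variables $|V_a|$ and $|V_a\cap\sC|$ have means $N/q$ and $K/q$, and
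variances at most $N$ and $K$. By Chebyshev's inequality, \eqref{eq:balanced}
fails with probability at most $2qK^{-1/2}=o(1)$. The labels are independent of
$W$, so we may fix a balanced partition from now on.

For nonempty $S$ we have $N/(2q)\le|V_S|\le N$, and the entries of $v^S$ lie in
$[M^{-2},M^2]$. Hence $M^{-4}\le|V_S|^{1/2}u_j^S\le M^4$, and for every value
of $W$,
\begin{equation}\label{eq:flat}
u_j^S=N^{-1/2+o(1)}\qquad\text{for all }j\in V_S .
\end{equation}

We claim that $m_{q-1}\ge M/e$ with high probability. If $K\le N^{2/3}$, this
follows from Lemmas \ref{lem:se} and \ref{lem:growth}. If $K>N^{2/3}$, any
$q-1$ blocks contain at least $K/2$ hidden vertices, and \eqref{eq:flat} gives
$m_{q-1}\ge N^{1/6-o(1)}\ge M$ directly.

By Lemma \ref{lem:indep} and a union bound, $|X_i^{[q]\bs a(i)}|<\log N$ for
all $i$, except with probability at most $2N\exp(-\log^2N/(2\rho))=o(1)$. When
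both events occur, \eqref{eq:decomp} shows that $\theta_i^{[q]\bs a(i)}$ is
smaller than $\log N$ for $i\notin\sC$, and larger than $M/e-\log N\ge\log N$
for $i\in\sC$. Thus $\hsC=\sC$. \qed

\subsection{Proof of Lemma \ref{lem:indep}}

We prove measurability by induction on $|S|$. Let $a\in S$ and $j\in V_a$. The
message $\theta_j^{S\bs a}$ is either zero, or a function of $u^{S\bs a}$ and
of the entries $W_{jk}$ with $k\in V_{S\bs a}$. These are all
$\cF_S$-measurable, hence so are $v^S$ and $u^S$.

Equation \eqref{eq:decomp} holds because $\E W_{ij}=\lambda\,\ind(i,j\in\sC)$.
The entries $W_{ij}$ with $i\notin V_S$ and $j\in V_S$ are independent of each
other and of $\cF_S$. So the $X_i^S$ are conditionally independent and
centered, and
\[
\E\big[e^{yX_i^S}\,\big|\,\cF_S\big]\le\prod_{j\in V_S}e^{\rho y^2(u_j^S)^2/2}
=e^{\rho y^2/2}. \tag*{\qed}
\]

\subsection{Proof of Lemma \ref{lem:se}}

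Fix a nonempty $T\subsetneq[q]$ and a block $a\notin T$. Write $u=u^T$,
$X_i=X_i^T$ and $\E_T=\E[\,\cdot\,|\,\cF_T]$.

\medskip\noindent\emph{One vertex.}
By assumptions I and II, the function $\Lambda(y)=\log\int e^{yx}Q_0({\rm d}x)$
equals $y^2/2+O(|y|^3)$ near $0$. By \eqref{eq:flat} and $K\le N^{2/3}$, the
unit vector $u$ satisfies $\max_ju_j=o(1)$ and
$\sum_{j\in V_T\cap\sC}u_j^2=o(1)$. Therefore
\begin{align*}
\log\E_T\,e^{2X_i}&=\sum_{j\in V_T}\Lambda(2u_j)=2+o(1)
&&\text{for }i\in V_a\bs\sC,\\
\log\E_T\,e^{X_i}&\ge\sum_{j\in V_T\bs\sC}\Lambda(u_j)=\tfrac12-o(1)
&&\text{for }i\in V_a\cap\sC.
\end{align*}
In the second line we dropped the terms with $j\in\sC$. They are nonnegative
by Jensen's inequality, since $W_{ij}-\E W_{ij}$ is centered.

To account for the clipping, put $h_T=\min\{e^{\mu_T},M\}\ge1$. For all real
$x$,
\[
f(x)^2\le e^{2x}+M^{-4},\qquad
f(\mu_T+x)\ge h_T\min\{e^x,M\}\ge h_T\Big(e^x-\frac{e^{2x}}{M}\Big).
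\]
Lemma \ref{lem:indep} gives $\E_T\,e^{2X_i}\le e^{2\rho}$, and $M\to\infty$, so
\begin{equation}\label{eq:moments}
\E_T\,f(\theta_i^T)^2\le e^2+o(1)\quad(i\in V_a\bs\sC),\qquad
\E_T\,f(\theta_i^T)\ge\big(e^{1/2}-o(1)\big)h_T\quad(i\in V_a\cap\sC).
\end{equation}

\medskip\noindent\emph{One block.}
Consider the sums
\[
A_{T,a}=\sum_{i\in V_a\cap\sC}f(\theta_i^T),\qquad
B_{T,a}=\sum_{i\in V_a}f(\theta_i^T)^2 .
\]
Given $\cF_T$, each has independent terms, and $0<f\le M^2$. Their conditional
variances are thus at most $KM^4$ and $NM^8$. By Chebyshev's inequality, they
lie within $K^{3/4}$ and $N^{3/4}$ of their respective conditional means,
except with probability $2M^8K^{-1/2}\le N^{-1/4+o(1)}$. There are at most
$q2^q=N^{o(1)}$ pairs $(T,a)$, so with high probability this holds for all of
them at once.

The hidden vertices contribute at most $KM^4=o(N/q)$ to $B_{T,a}$. Moreover
$K^{3/4}=o(K/q)$ and $N^{3/4}=o(N/q)$. On the event just described,
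\eqref{eq:balanced} and \eqref{eq:moments} therefore give
\begin{equation}\label{eq:AB}
A_{T,a}\ge(1-o(1))\,\frac Kq\,e^{1/2}\,h_T,\qquad
B_{T,a}\le(1+o(1))\,\frac Nq\,e^2\qquad\text{for all }(T,a).
\end{equation}

\medskip\noindent\emph{A set of blocks.}
Let $|S|=s$ with $2\le s\le q-1$. Each $a\in S$ has
$h_{S\bs a}\ge\min\{e^{m_{s-1}},M\}$. By \eqref{eq:v} and \eqref{eq:AB},
\[
\mu_S=\frac{\lambda\sum_{a\in S}A_{S\bs a,\,a}}
{\big(\sum_{a\in S}B_{S\bs a,\,a}\big)^{1/2}}
\ \ge\ (1-o(1))\,\frac{\lambda\,(sK/q)\,e^{1/2}}{e\,\sqrt{sN/q}}\,
\min\{e^{m_{s-1}},M\}.
\]
Taking the minimum over $S$ yields \eqref{eq:se}. \qed

\subsection{Proof of Lemma \ref{lem:growth}}

Choose $\delta\in(0,1/2)$ with $(1+\eps)\sqrt{1-\delta}>e^\delta$. Let
$g(x)=e^{x-1+\delta}$ and $s_0=\lceil(1-\delta)q\rceil$. By assumption III, for
large $N$ and $s\ge s_0$ the coefficient of the minimum in \eqref{eq:se} is at
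least $e^{\delta-1}$. Hence
\[
m_s\ge\min\{g(m_{s-1}),\,M/e\}\qquad\text{for }s_0\le s\le q-1 .
\]
Define $x_0=0$ and $x_{t+1}=g(x_t)$. The function $g$ is increasing and
satisfies $g(x)\ge x+\delta$. Since $m_{s_0}\ge0$, induction gives
$m_{s_0+t}\ge\min\{x_t,M/e\}$ for $0\le t\le q-1-s_0$.

Now $x_t\ge\delta t$, and $g(x)\ge2^x$ for $x\ge4$. So $x_t\ge N\ge M$ whenever
$t\ge\lceil4/\delta\rceil+\log^*N$. For large $N$ this applies to
$t=q-1-s_0\ge\delta q-2$, because $q/\log^*N\to\infty$. \qed

\appendix

\section{Removing the random labels}\label{app:det}

The algorithm of \cite{DM15} is deterministic and works for every location of
the hidden set. For completeness, we show that this feature can be retained.
The labels need only be pairwise independent, and one row of $W$ contains
enough randomness to generate them.

\begin{proposition}
The guarantee of Theorem \ref{thm:main} is also achieved by a deterministic
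algorithm with running time $O(N^2\log N)$ whose only input is $W$.
\end{proposition}

\begin{proof}
Let $D=\{i:\sum_jW_{ij}\ge N^{0.6}\}$, and return $D$ if $|D|\ge N^{2/3}$. The
row sums are subgaussian with scale $\rho N$, so with high probability each
differs from its mean by less than $N^{0.6}$. In that case $D\subseteq\sC$, with
equality if $K\ge N^{2/3}$. It therefore suffices to give a second procedure,
run when $|D|<N^{2/3}$, that succeeds with high probability for $K<N^{2/3}$.

Set vertex $N$ aside. The instance on $[N-1]$ has hidden set
$\sC'=\sC\bs\{N\}$ and satisfies assumption III with $\eps/2$ in place of
$\eps$. Let $q$ be its number of blocks, and identify $[q]$ with
$\mathbb{Z}/q\mathbb{Z}$. Put $r=\lceil\log_2N\rceil$ and split $[N-1]$ into
intervals $I_0,\dots,I_r$ of nearly equal length. Let $\xi_k$ be the number of
$j\in I_k$ with $W_{Nj}>0$, reduced modulo $q$. Run Algorithm \ref{alg:main} on
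$[N-1]$ with the labels
\[
a(i)=\xi_0+\sum_{k=1}^r b_k(i)\,\xi_k \pmod q,
\]
where $b_1(i),\dots,b_r(i)$ are the binary digits of $i$.

The $\xi_k$ are independent of each other and of the instance on $[N-1]$. By
assumption I, $p=Q_0((0,\infty))$ lies in $(0,1)$. Each $I_k$ contains at least
$\sqrt N$ indices outside $\sC$. A $q$-th root of unity $\omega\ne1$ satisfies
$|1-\omega|\ge4/q$, so
\[
|\E\,\omega^{\xi_k}|\le|1-p+p\omega|^{\sqrt N}
=\big(1-p(1-p)|1-\omega|^2\big)^{\sqrt N/2}\le e^{-8p(1-p)\sqrt N/q^2}.
\]
By Fourier inversion, the law of $(\xi_0,\dots,\xi_r)$ is within total
variation distance $o(1)$ of the uniform law.

Under the uniform law the labels are uniform and pairwise independent. Indeed,
for $i\ne j$ the difference $a(i)-a(j)$ is uniform, since it contains some
$\xi_k$ with coefficient $\pm1$. Also $a(i)$ is uniform given
$\xi_1,\dots,\xi_r$, which determine that difference. The Chebyshev bound for
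\eqref{eq:balanced} uses only pairwise independence. Hence the partition is
balanced with high probability, and Section \ref{sec:proofs} shows that the
output is $\sC'$ with high probability.

Finally, $\sum_{j\in\sC'}W_{Nj}$ is subgaussian with scale $\rho|\sC'|$. Its
mean is $\lambda|\sC'|$ if $N\in\sC$, and $0$ otherwise. Comparing this sum with
$|\sC'|^{3/4}$ classifies vertex $N$ correctly with high probability.
\end{proof}

\end{document}
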